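\documentclass[aps,pra,10pt,a4paper,reprint,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=red]{hyperref}
\newtheorem{definition}{Definition}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Genuine multiparty entanglement in superpositions with biseparable states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bipartite pure state of Schmidt rank $R$ is known to stay entangled when it is superposed with $R-2$ product states. With more parties, each added state may be a product across a different cut, and Schmidt ranks then give no protection. We ask how much genuine multiparty entanglement must survive such a superposition. The answer is fixed by the largest fidelity of the initial state with a superposition of $r$ biseparable states. We show that, for every pure state and every $r$, this fidelity exceeds the best value available across a single cut by at most a factor that depends only on the number of parties. We also bound it, with an optimal constant, by the purities of the reduced states. We then prove that it does not change when one party is copied in an arbitrary basis. This gives the exact answer for weighted Greenberger--Horne--Zeilinger states, linear cluster states and all tree graph states, for any number of parties and levels. The bipartite theorem is a special case. As applications, we obtain tight witnesses of partition rank, and bounds on the confidence of entanglement-assisted local state discrimination.
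\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Superposition can destroy entanglement as well as create it. Many works bound the entanglement of a superposition by that of its components \cite{LPS,CTA,MCF}. Halder and Sen \cite{HS} asked when entanglement survives regardless of which product states are added. They showed that a bipartite pure state of Schmidt rank $R\geq3$ stays entangled under superposition with any $R-2$ product states, and called the phenomenon unconditional inseparability of superpositions.

Two later papers treat several parties. Choudhary, Sen and Halder \cite{CSH} found, in every multiparty system, a state that stays entangled when one fully product state is added. Qin, Zhao and Fei \cite{QZF} showed that genuine multiparty entanglement survives the addition of $R-2$ fully product states if the Schmidt rank is at least $R$ across every cut. Their proof applies the bipartite theorem to each cut separately.

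The pure states without genuine entanglement, however, are all the biseparable ones. A state that is a product across one cut may have a very large Schmidt rank across another, so the cuts can no longer be treated separately. The least number of biseparable terms needed to write a vector is its \emph{partition rank}. Naslund \cite{Naslund}, extending a lemma of Tao \cite{Tao}, proved that it equals $d$ for a $d$-level Greenberger--Horne--Zeilinger (GHZ) state. This shows that some genuine entanglement survives the addition of $d-2$ biseparable states, but it does not say how much.

The amount is governed by the largest fidelity with states of partition rank at most $r$, recently introduced by Denker, Septembre, Krebs and G\"uhne \cite{DSKG}. They gave numerical methods for it, and proved that it is $2/d$ for $r=2$ and three-party absolutely maximally entangled states. They also bounded it by Schmidt coefficients when each term splits off a single party, which covers all three-party systems. They pointed out that their argument may fail for more parties. Approximation with restricted families of cuts is studied in Ref.~\cite{Restricted}, which finds the exact answer for networks of maximally entangled pairs and compatible families of cuts. Here we allow any number of parties and all cuts, including crossing ones such as $12|34$ and $13|24$.

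In Sec.~\ref{sec2} we consider arbitrary pure states. Theorem 1 determines the fidelity from the Schmidt coefficients, up to a factor that is independent of the state, of the local dimensions and of $r$. Theorem 2 gives a criterion in terms of purities. In Sec.~\ref{sec3}, Theorem 3 leads to the exact fidelity for a family that contains all bipartite states, all weighted GHZ states and all tree graph states. Applications are given in Sec.~\ref{sec4}, and Sec.~\ref{sec5} compares the results with earlier ones.

\section{Superposing an entangled state and biseparable states}\label{sec2}
There are $n\geq2$ parties, with finite-dimensional spaces $\mathcal H_1,\dots,\mathcal H_n$. A \emph{cut} is an unordered division of the parties into two nonempty sets, and we label it by either side $S$. There are $N=2^{n-1}-1$ cuts. A vector is \emph{biseparable} if it is a product across at least one cut. A \emph{state} is a unit vector, and it is \emph{genuinely entangled} if it is not biseparable. Other vectors need not be normalized, and we often omit the ket symbol.

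\begin{definition}
Let $\B_r$ be the set of sums of at most $r$ biseparable vectors, with $\B_0=\{0\}$. For a vector $\psi$, put
\begin{align*}
F_r(\psi)&=\sup\{|\braket{\phi|\psi}|^2:\ \phi\in\B_r,\ \|\phi\|\leq1\},\\
E_r(\psi)&=\inf_{\phi\in\B_r}\|\psi-\phi\|^2=\|\psi\|^2-F_r(\psi).
\end{align*}
\end{definition}

The last equality holds because $\B_r$ is closed under multiplication by scalars. For states, $F_r$ is the quantity $\Omega_r^2$ of Ref.~\cite{DSKG}, and $E_1$ is the generalized geometric measure \cite{GGM}, which is positive exactly on genuinely entangled states.

Given a state $\ket e$, we study the normalized superpositions
\begin{equation}\label{sup}
\ket\psi=a_0\ket e+a_1\ket{b_1}+\dots+a_k\ket{b_k},\qquad a_0\neq0,
\end{equation}
where the $\ket{b_j}$ are arbitrary biseparable states. Here $\psi/a_0=e-\chi$ with $\chi\in\B_k$, and $\B_k+\B_1=\B_{k+1}$. Therefore
\begin{equation}\label{basic}
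\inf\frac{E_1(\psi)}{|a_0|^2}=1-F_{k+1}(e),
\end{equation}
where the infimum runs over all superpositions \eqref{sup}. (If $e\in\B_k$, the excluded choice $\chi=e$ is a limit of allowed ones.) So the problem is to find $F_r$.

Let $\rho_S$ be the reduced operator of $\ket\psi\!\bra\psi$ on $S$. Let $K_r^S(\psi)$ be the sum of its $r$ largest eigenvalues, padded with zeros if necessary, and put
\[
K_r(\psi)=\max_S K_r^S(\psi).
\]
By the Eckart--Young theorem \cite{EY}, $K_r^S(\psi)$ is the maximum of $|\braket{\phi|\psi}|^2$ over the vectors $\phi$ of norm at most one and Schmidt rank at most $r$ across $S$. In particular, $(K_r^S)^{1/2}$ is a norm. Clearly $K_{lr}\leq lK_r$ for positive integers $l$. We also use the fact that a projector acting on one side of a cut increases no Schmidt coefficient across that cut.\\

\noindent\textbf{Theorem 1.} \emph{There is a constant $C_n$, depending only on the number of parties, such that for every state $e$ and every $r\geq1$,}
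\begin{equation}\label{main}
K_r(e)\leq F_r(e)\leq C_nK_r(e).
\end{equation}
\emph{Hence every superposition \eqref{sup} satisfies}
\[
E_1(\psi)\geq|a_0|^2\,[1-C_nK_{k+1}(e)].
\]

\noindent\textbf{Remark 1.} The upper bound would follow from the Cauchy--Schwarz inequality if the biseparable terms were mutually orthogonal. For three parties they can be chosen so \cite{DSKG}, and the new content is the case $n\geq4$. There we must allow for very large terms that almost cancel.

\noindent\textbf{Remark 2.} The proof gives $C_2=1$ and $C_n=2^{3n+17}C_{n-1}^2$. We have not optimized this. Example 1 below shows that any valid constant is at least $2^{n-1}-1$.\\

We need two lemmas. For a vector $h$ of one chosen party, write $\psi(h)$ for the partial inner product $\braket{h|\psi}$, which is a vector of the other parties. Part (a) of the first lemma is the inductive step used by Tao and Naslund \cite{Tao,Naslund}.\\

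\noindent\textbf{Lemma 1.} \emph{Let $n\geq3$ and $\phi\in\B_r$. Choose a party, say the first.}

\emph{(a) There is a subspace $V\subseteq\mathcal H_1$, of some codimension $s\leq r$, such that $\phi(h)\in\B_{r-s}$ for all $h\in V$.}

\emph{(b) Let $P$ project onto $V$, and let $g\in\mathcal H_1$ have independent standard complex Gaussian entries. Then, for every $\psi$,}
\begin{equation}\label{rec}
\|\psi\|^2-\|\psi-\phi\|^2\leq\Tr[(1-P)\rho_1]+\Ex F_{r-s}(\psi(Pg)).
\end{equation}

\begin{proof}
In a decomposition of $\phi$, consider the terms of the form $u\otimes v$ with $u\in\mathcal H_1$. Let $V$ be the orthogonal complement of these vectors $u$. There are at least $s$ such terms, and every $h\in V$ annihilates them. Each other term is a product across a cut in which party 1 is not alone, so it stays biseparable after contraction with $h$. This proves (a). For (b),
\begin{align*}
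\|\psi-\phi\|^2&\geq\|P(\psi-\phi)\|^2=\Ex\|\psi(Pg)-\phi(Pg)\|^2\\
&\geq\|P\psi\|^2-\Ex F_{r-s}(\psi(Pg)),
\end{align*}
where the last step uses (a).
\end{proof}

The second lemma is a known form of the noncommutative Khintchine inequality \cite{HT,Buchholz}. We include its short proof. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_2$.\\

\noindent\textbf{Lemma 2.} \emph{Let $M=\sum_i\bar g_iM_i$, with $g$ as above. Suppose that $\sum_iM_iM_i^\dagger\leq\sigma^2$ and $\sum_iM_i^\dagger M_i\leq\sigma^2$, and put $\nu^2=\sum_i\|M_i\|_2^2$. Then, for every integer $p\geq1$,}
\[
\Ex\Tr(MM^\dagger)^p\leq p!\,\sigma^{2p-2}\nu^2 .
\]

\begin{proof}
By Wick's formula, the expectation is a sum over the $p!$ ways of pairing the factors $M$ with the factors $M^\dagger$. Each summand is a ring of $2p$ three-index tensors, in which paired tensors share the index $i$. Contract the tensors in their order around the ring. The first is a vector of norm $\nu$. Each of the next $2p-2$ acts on the current matrix index, and either opens or closes an index $i$. It thus acts as $x\mapsto\sum_i\ket i\otimes M_ix$, as $x\mapsto\sum_i\ket i\otimes M_i^\dagger x$, or as the adjoint of one of these maps, with the identity on the other open indices. All these maps have norm at most $\sigma$. The last tensor is a linear functional of norm $\nu$. So each summand has modulus at most $\sigma^{2p-2}\nu^2$.
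\end{proof}

\begin{proof}[Proof of Theorem 1]
The lower bound holds because a vector of Schmidt rank at most $r$ across a cut lies in $\B_r$. For the upper bound we use induction on $n$, the case $n=2$ being the Eckart--Young theorem. By homogeneity, the inductive hypothesis applies to unnormalized vectors as well. Let $n\geq3$, and set
\[
\alpha=2^{n+1}C_{n-1},\qquad q=2^{n+10}\alpha,\qquad A=\sqrt{8\alpha q}.
\]
We first prove the bound up to a small additive error, and then remove the error.

\emph{Step 1: a bound with an additive error.} Fix $\psi$, $r$ and an integer $p\geq1$. Put $K=K_r(\psi)$ and $X=K^{1-1/p}\|\psi\|^{2/p}$, so that $K\leq X$. Let $P$ be any projector on $\mathcal H_1$, and let $S|S'$ be a cut of the parties $2,\dots,n$. Write
\begin{equation}\label{slices}
P\psi=\sum_i\ket i\otimes M_i,
\end{equation}
viewing each $M_i$ as a matrix with rows in $S$ and columns in $S'$. Then $\psi(Pg)$ is the matrix $M=\sum_i\bar g_iM_i$.

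Up to a transposition, $\sum_iM_iM_i^\dagger$ and $\sum_iM_i^\dagger M_i$ are the reduced operators of $P\psi$ on $S$ and $S'$. For each of them, the $r$ largest eigenvalues sum to at most $K$, so every other eigenvalue is at most $K/r$. Let $Q$ and $Q'$ project onto the eigenvectors of these other eigenvalues, and put $M'=QMQ'$. Then $\Ex\|M-M'\|_2^2\leq2K$. Lemma 2 applies to $M'$ with $\sigma^2=K/r$ and $\nu\leq\|\psi\|$. By the inequalities of H\"older and Jensen,
\[
\Ex K_r^S(M')\leq r^{1-1/p}\big[\Ex\Tr(M'M'^\dagger)^p\big]^{1/p}\leq pX .
\]
Since $K_r^S(M)\leq2K_r^S(M')+2\|M-M'\|_2^2$, we get $\Ex K_r^S(M)\leq6pX$.

Now apply \eqref{rec}. Its first term on the right is at most $K$. By induction, $F_{r-s}\leq C_{n-1}\sum_SK_r^S$ for $n-1$ parties, where the sum has $2^{n-2}-1$ terms. Taking the supremum over $\phi\in\B_r$ gives
\[
F_r(\psi)\leq K+6(2^{n-2}-1)C_{n-1}\,pX\leq\alpha pX .
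\]
Moreover,
\[
\sqrt X=2(\sqrt K)^{1-1/p}(2^{-p}\|\psi\|)^{1/p}\leq2(\sqrt K+2^{-p}\|\psi\|).
\]
With $p=2q$ we conclude that, for all $\psi$ and $r$,
\begin{equation}\label{additive}
\sqrt{F_r(\psi)}\leq A\sqrt{K_r(\psi)}+A\,4^{-q}\|\psi\| .
\end{equation}

\emph{Step 2: a decomposition.} Let $\mathcal K_S$ be the convex hull of the vectors of norm at most one and Schmidt rank at most $r$ across $S$. Let $\mathcal K$ be the convex hull of all the $\mathcal K_S$, and let $\mathcal U$ be the unit ball. The right side of \eqref{additive} is the maximum of $\mathrm{Re}\braket{u|\psi}$ over $u$ in the compact convex set $A\mathcal K+A4^{-q}\mathcal U$. By the separation theorem, this set contains every $\phi\in\B_r$ with $\|\phi\|\leq1$. So any such $\phi$ can be written as
\[
\phi=\sum_Su_S+w,\qquad u_S\in At_S\mathcal K_S,\quad\|w\|\leq A4^{-q},
\]
with $t_S\geq0$ and $\sum_St_S=1$.

Take the Schmidt decomposition of each $u_S$ across its own cut $S$. By convexity of the trace norm, its coefficients sum to at most $At_S\sqrt r$. Collect the coefficients from all cuts in one list $x_1\geq x_2\geq\cdots$, padded with zeros. Then $\sum_jx_j\leq A\sqrt r$.

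\emph{Step 3: choosing where to truncate.} For $m,l\geq1$, put
\[
\tau_m=\Big(\sum_{j>4^mr}x_j^2\Big)^{1/2},\qquad
y_l=\sum_{4^{l-1}r<j\leq4^lr}x_j .
\]
We use a dyadic form of Stechkin's inequality \cite{Stechkin}. Each of the $3\cdot4^lr$ entries with $4^lr<j\leq4^{l+1}r$ is at most $y_l/(3\cdot4^{l-1}r)$. Their Euclidean norm is therefore at most $4y_l/(2^l\sqrt{3r})$, and
\[
\sum_{m\geq1}2^m\tau_m\leq\frac4{\sqrt{3r}}\sum_{l\geq1}y_l\sum_{m\leq l}2^{m-l}\leq\frac{8A}{\sqrt3}\leq5A .
\]
So some $m\in\{1,\dots,q\}$ has $2^m\tau_m\leq5A/q$.

Let $v=\sum_Sv_S$ be the sum of the Schmidt terms with coefficients $x_1,\dots,x_{4^mr}$, where $v_S$ collects those taken from $u_S$. Then
\begin{equation}\label{remrank}
\phi-v\in\B_{(4^m+1)r}.
\end{equation}
Also $\|\phi-v\|\leq\sqrt N\tau_m+A4^{-q}$, which gives
\begin{equation}\label{remnorm}
2^m\|\phi-v\|\leq\frac{5A\sqrt N}q+A2^{-q}\leq\frac{6A\sqrt N}q .
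\end{equation}
Finally, $v_S$ is obtained from $u_S$ by a projector acting on $S$, so $v_S\in At_S\mathcal K_S$. Hence, for all $\psi$,
\begin{equation}\label{head}
|\braket{v|\psi}|\leq A\sqrt{K_r(\psi)} .
\end{equation}

\emph{Step 4: removing the error.} Fix the local dimensions. Let $c^2$ be the supremum of $F_r(\psi)/K_r(\psi)$ over all $r\geq1$ and $\psi\neq0$. It is finite, because $F_r(\psi)\leq\|\psi\|^2\leq K_1(\psi)\dim\mathcal H_1$. By \eqref{remrank} and $K_{lr}\leq lK_r$,
\[
|\braket{\phi-v|\psi}|^2\leq(4^m+1)\|\phi-v\|^2c^2K_r(\psi).
\]
By \eqref{remnorm} and the choice of $q$,
\[
(4^m+1)\|\phi-v\|^2\leq\frac54\cdot\frac{36A^2N}{q^2}=\frac{360\,\alpha N}q\leq\frac14 .
\]
Together with \eqref{head}, this gives $|\braket{\phi|\psi}|\leq(A+c/2)\sqrt{K_r(\psi)}$. Taking the supremum over $\phi$, $\psi$ and $r$ yields $c\leq A+c/2$. Thus
\[
c^2\leq4A^2=2^{n+15}\alpha^2=2^{3n+17}C_{n-1}^2,
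\]
whatever the local dimensions are. This proves \eqref{main}, and the statement on superpositions follows from \eqref{basic}.
\end{proof}

Theorem 1 has the right dependence on the state and on $r$, but its constant is large. The next result is better suited to deciding whether any genuine entanglement survives. Let
\[
\Pi(\psi)=\sum_S\Tr\rho_S^2,
\]
with each cut counted once.\\

\noindent\textbf{Theorem 2.} \emph{Every state $e$ satisfies $F_r(e)\leq\sqrt{r\,\Pi(e)}$. Hence all superpositions \eqref{sup} are genuinely entangled if $\Pi(e)<1/(k+1)$.}\\

\noindent\textbf{Remark 3.} Local operators map $\B_{k+1}$ into itself. For the second statement it is therefore enough that some state obtained from $e$ by local filtering has $\Pi<1/(k+1)$. A bipartite state of Schmidt rank $R$ can be filtered to one with $\Pi=1/R$. The condition then reads $k\leq R-2$, which is the theorem of Ref.~\cite{HS}.

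\begin{proof}
We prove the inequality for all vectors $\psi$, by induction on $n$. For $n=2$ it is the Cauchy--Schwarz inequality. For $n\geq3$, in the notation of \eqref{slices}, Wick's formula gives
\begin{align*}
\Ex\Tr(MM^\dagger)^2&=\Tr\Big(\sum_iM_iM_i^\dagger\Big)^2+\Tr\Big(\sum_iM_i^\dagger M_i\Big)^2\\
&\leq\Tr\rho_S^2+\Tr\rho_{S'}^2 ,
\end{align*}
where $\rho_S$ and $\rho_{S'}$ belong to $\psi$. As $S|S'$ runs over the cuts of $2,\dots,n$, the sets $S$ and $S'$ label every cut of the $n$ parties exactly once, except the cut that isolates party 1. Hence $\Ex\,\Pi(\psi(Pg))\leq\Pi(\psi)-\Tr\rho_1^2$. By induction, and by the Cauchy--Schwarz and Jensen inequalities, the right side of \eqref{rec} is at most
\[
\sqrt{s\Tr\rho_1^2}+\sqrt{(r-s)\big(\Pi(\psi)-\Tr\rho_1^2\big)}\leq\sqrt{r\,\Pi(\psi)} .
\]
Take the supremum over $\phi\in\B_r$, and use \eqref{basic}.
\end{proof}

\noindent\emph{Example 1.} Let $n\geq3$. For each cut $S$, let $\ket{b_S}$ be the product of two $d$-level GHZ states $d^{-1/2}\sum_i\ket{i\cdots i}$, one on each side. At every party, place the states $b_S$ in mutually orthogonal subspaces, and set $\ket e=N^{-1/2}\sum_S\ket{b_S}$. Then $F_N(e)=1$.

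Every cut other than $S$ splits at least one of the two GHZ states in $b_S$. So each reduced state of $e$ has one eigenvalue $1/N$, and all its other eigenvalues are at most $1/(Nd)$. It follows that both $K_N(e)$ and $\Pi(e)$ are at most $1/N+1/d$. Letting $d\to\infty$, we see that $C_n\geq N$ is necessary in Theorem 1, and that the constant in Theorem 2 is optimal for every $n$. The example also shows that Schmidt ranks give no protection. They all exceed $d$, yet $N-1$ biseparable states remove the genuine entanglement.

\section{GHZ and tree graph states: Exact robustness}\label{sec3}
We now turn to states for which \eqref{main} holds with constant one.

\begin{definition}
Let $\psi=\sum_{i=1}^d\ket i\otimes\psi_i$, where $\{\ket i\}$ is any orthonormal basis of any one party. Copying that party in this basis produces the vector
\[
\psi'=\sum_{i=1}^d\ket i_0\otimes\ket i\otimes\psi_i ,
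\]
where $0$ is a new party.
\end{definition}

Copying more than doubles the number of cuts. The new cuts turn out to be of no help in approximating the state.\\

\noindent\textbf{Theorem 3.} \emph{Let $\psi$ be any vector of $n\geq2$ parties, and let $\psi'$ be obtained by copying one party in any basis. Then $F_r(\psi')=F_r(\psi)$ for all $r$.}\\

The proof replaces the Gaussian vector of Lemma 1 by one suitably chosen vector. For real scalars and $W\geq0$, and without the condition on $\|h\|$, the following lemma is a theorem of Ball and Prodromou \cite{BP}. We need that extra condition, because we apply the lemma to a negative operator.\\

\noindent\textbf{Lemma 3.} \emph{Let $V\subseteq\mathbb C^d$ have dimension $m$, and let $W$ be a Hermitian operator on $V$. There is an $h\in V$ with}
\[
\max_i|h_i|\leq1,\qquad\|h\|^2=m,\qquad\braket{h|W|h}\geq\Tr W .
\]

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Since $\|h\|^2=m$ is required, adding a multiple of the identity to $W$ does not change the statement. So assume that $W\geq0$ and that $Wv=0$ for some nonzero $v\in V$. The inductive hypothesis for $V\cap v^\perp$ gives an $h$ with $\max_i|h_i|\leq1$, $\|h\|^2=m-1$ and $\braket{h|W|h}\geq\Tr W$.

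As long as $\|h\|^2<m$, the set $I=\{i:|h_i|=1\}$ has fewer than $m$ elements. So some nonzero $y\in V$ vanishes on $I$. Choose its sign so that $\mathrm{Re}\braket{y|W|h}\geq0$. Since $W\geq0$, replacing $h$ by $h+ty$ with $t\geq0$ does not decrease $\braket{h|W|h}$. Increase $t$ from zero until either $\|h\|^2=m$ or a further coordinate reaches modulus one. In the first case we are done. Otherwise $I$ has grown, and we repeat. The first case must occur within $m$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Copying is an isometry that maps biseparable vectors to biseparable vectors. So $\|\psi'\|=\|\psi\|$ and $E_r(\psi')\leq E_r(\psi)$.

Conversely, let $\phi\in\B_r$ be a vector of the $n+1$ parties, and put $\Delta=\psi'-\phi$. Lemma 1(a), applied to party 0, gives a subspace $V$ of dimension $d-s$. Let $-W$ be the compression to $V$ of the reduced operator of $\Delta$ on party 0. Lemma 3 gives an $h\in V$ with
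\[
|h_i|\leq1,\qquad\sum_i|h_i|^2=d-s,\qquad\|\Delta(h)\|^2\leq\|\Delta\|^2 .
\]
We have $\psi'(h)=\sum_i\bar h_i\ket i\otimes\psi_i$. Write $\phi(h)=\sum_i\ket i\otimes\chi_i$, and recall that this vector lies in $\B_{r-s}$.

Put $\eta_i=\chi_i/\bar h_i$ if $h_i\neq0$, and $\eta_i=0$ otherwise. The vector $\eta=\sum_i\ket i\otimes\eta_i$ is the image of $\phi(h)$ under a local operator, so $\eta\in\B_{r-s}$. With $\delta_i=\|\psi_i-\eta_i\|^2$,
\[
\sum_i|h_i|^2\delta_i\leq\|\Delta(h)\|^2\leq\|\Delta\|^2 .
\]
The weights $|h_i|^2$ lie in $[0,1]$ and sum to $d-s$. So the left side is at least the sum of the $d-s$ smallest $\delta_i$. For each of the other $s$ indices, add the biseparable vector $\ket i\otimes(\psi_i-\eta_i)$ to $\eta$. The result lies in $\B_r$, and its squared distance from $\psi$ is the sum of the $d-s$ smallest $\delta_i$. Hence $E_r(\psi)\leq\|\psi'-\phi\|^2$ for every $\phi\in\B_r$.
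\end{proof}

\noindent\textbf{Corollary.} \emph{Start from a bipartite state $\sum_i\sqrt{\lambda_i}\ket{ii}$ with $\lambda_1\geq\lambda_2\geq\cdots$. Let $e$ be obtained from it by any sequence of copyings and local unitaries. Then}
\[
F_r(e)=K_r(e)=\lambda_1+\dots+\lambda_r .
\]
\emph{Every superposition \eqref{sup} of $e$ with $k$ biseparable states satisfies}
\begin{equation}\label{exact}
E_1(\psi)\geq|a_0|^2\sum_{i\geq k+2}\lambda_i ,
\end{equation}
\emph{and some such superposition attains equality.}

\begin{proof}
The value of $F_r$ follows from Theorem 3 and the Eckart--Young theorem. The cut between the descendants of the two original parties has reduced spectrum $(\lambda_i)$, so $K_r=F_r$. Inequality \eqref{exact} follows from \eqref{basic}. For equality, subtract from $e$ the Schmidt terms $2,\dots,k+1$ across that cut, and normalize. The squared distance of the result from its first Schmidt term is the right side of \eqref{exact}.
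\end{proof}

With no copying, the statement that the right side of \eqref{exact} is positive for $k\leq R-2$ is again the theorem of Ref.~\cite{HS}.\\

\noindent\emph{Example 2.} Repeated copying in the Schmidt basis gives the weighted GHZ state $\sum_i\sqrt{\lambda_i}\ket i^{\otimes n}$. So the best approximation of a diagonal tensor with partition rank at most $r$ is obtained by keeping its $r$ largest entries. For $d$ equal weights, $F_r=r/d$ when $r\leq d$, and $E_1(\psi)\geq|a_0|^2(d-k-1)/d$ for every $n$.\\

\noindent\emph{Example 3.} Let $\omega=e^{2\pi i/d}$. The $d$-level graph state of a graph on $n$ vertices is
\[
d^{-n/2}\sum_{x\in\mathbb Z_d^n}\ \prod_{\text{edges }uv}\omega^{x_ux_v}\ket x .
\]
A single edge gives a maximally entangled state. Attaching a leaf to a vertex $v$ acts as $\ket{x_v}\mapsto\ket{x_v}\otimes d^{-1/2}\sum_y\omega^{x_vy}\ket y$, which is a copying followed by a Fourier transform on the new party. So every tree graph state, including the linear cluster state, has $F_r=r/d$ for $r\leq d$.

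\section{Applications}\label{sec4}
\subsection{Witnesses and maximally entangled states}
Any mixture $\varrho$ of states from $\B_r$ obeys $\braket{e|\varrho|e}\leq F_r(e)$. A larger fidelity therefore certifies that every decomposition of $\varrho$ contains a state of partition rank above $r$ \cite{DSKG}. The threshold $K_r(e)$ certifies a weaker property, namely that the dimension of genuine multiparty entanglement, in the sense of Ref.~\cite{CT}, exceeds $r$. The two thresholds can differ already for three qutrits \cite{DSKG}.

By the Corollary, they coincide for GHZ and tree graph states. For these states, any $n$ and any $r<d$, the operator
\[
\frac rd\,\mathbb I-\ket e\!\bra e
\]
is a witness of partition rank above $r$, and the constant $r/d$ cannot be lowered. A fidelity measurement that certifies the weaker property thus certifies the stronger one too.

Denker \emph{et al.} also asked which states maximize $E_r$, and answered the question for $n=3$ and $r=2$. Every state of $(\mathbb C^d)^{\otimes n}$ has $F_r\geq K_r\geq r/d$ for $r\leq d$, as one sees from a single-party cut. So the maximum of $E_r$ is exactly $1-r/d$ for all $n$, and the states of Example 3 and the GHZ state attain it for all $r$ at once. For three parties, the maximizers of $E_2$ are the absolutely maximally entangled states \cite{DSKG}. The GHZ state shows that this characterization fails for every $n\geq4$.

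\subsection{Unextendible entangled bases and local discrimination}
An unextendible entangled basis is an orthonormal set of entangled states whose orthogonal complement contains only product vectors. Halder and Sen \cite{HS} showed that if all members of such a bipartite set have Schmidt rank at least three, then none can be conclusively identified by local operations and classical communication (LOCC). We bound the confidence of any attempted identification, for any number of parties and with an entangled resource.\\

\noindent\textbf{Theorem 4.} \emph{Let $e_1,\dots,e_m$ be orthonormal, equally likely states whose orthogonal complement lies in $\B_k$. Suppose that the parties also share a resource state $\tau\in\B_s$. After any outcome of any LOCC measurement, the conditional probability of $e_i$ is at most $F_{k+s}(e_i)$, and hence at most $C_nK_{k+s}(e_i)$.}

\begin{proof}
As in Ref.~\cite{Chefles}, we use that the measurement operator of an LOCC outcome is a sum of operators $\ket x\!\bra x$, with $x$ a product over the parties. Contracting $x$ with $\tau$ gives a vector $\phi\in\B_s$ with $\braket{x|e_j\otimes\tau}=\braket{\phi|e_j}$ for all $j$. Write $\phi=\sum_jc_je_j+\chi$, with $\chi$ in the orthogonal complement. Then $\sum_jc_je_j\in\B_{k+s}$, so
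\[
|c_i|^2\leq F_{k+s}(e_i)\sum_j|c_j|^2 .
\]
Sum over $x$, and apply Bayes' rule and Theorem 1.
\end{proof}

For $n=2$ and $k=s=1$, the bound $F_2(e_i)$ is less than one when $e_i$ has Schmidt rank at least three. This is the result of Ref.~\cite{HS}.

The bound can be attained. Take the complete basis obtained from the $d$-level GHZ state by local generalized Pauli operators, so that $k=0$. By Example 2, no resource of partition rank $s\leq d$ allows a success probability above $s/d$, however large its local dimensions are. Now let $\tau$ be the $s$-level GHZ state in $(\mathbb C^d)^{\otimes n}$, and let each party measure its two systems in the generalized Bell basis. Each outcome has $\phi\propto U\tau$ for a product $U$ of Pauli operators. The basis state $U\ket{\mathrm{GHZ}}$ then has conditional probability $|\braket{\mathrm{GHZ}|\tau}|^2=s/d$.

\section{Conclusion}\label{sec5}
The $d$-level GHZ state of $n$ parties gives a direct comparison with earlier work. By Refs.~\cite{HS,QZF}, it stays genuinely entangled when $d-2$ fully product states are added. By Naslund's lemma \cite{Naslund}, the added states may be biseparable. For three parties, the amount of entanglement that survives can be obtained from Ref.~\cite{DSKG}. Inequality \eqref{exact} gives the optimal amount for every number of parties, every number of added states and all weights, and it covers tree graph states as well.

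For arbitrary pure states, we have shown that superpositions across different cuts gain at most a constant factor in fidelity over superpositions across the best single cut. The best constant $C_n$ remains open. Our upper bound on it is doubly exponential in $n$, while Example 1 forces only exponential growth. It is also open whether $F_r=K_r$ holds for all graph states of graphs with cycles.

\begin{thebibliography}{99}
\bibitem{LPS} N. Linden, S. Popescu, and J. A. Smolin, Entanglement of superpositions, Phys. Rev. Lett. \textbf{97}, 100502 (2006).
\bibitem{CTA} D. Cavalcanti, M. O. Terra Cunha, and A. Ac\'in, Multipartite entanglement of superpositions, arXiv:0705.2521.
\bibitem{MCF} Z. Ma, Z. Chen, and S.-M. Fei, Genuine multipartite entanglement of superpositions, arXiv:1409.4599.
\bibitem{HS} S. Halder and U. Sen, Separability and entanglement in superpositions of quantum states, arXiv:2108.02260.
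\bibitem{CSH} S. Choudhary, U. Sen, and S. Halder, Unconditionally superposition-robust entangled state in all multiparty quantum systems, arXiv:2412.07337.
\bibitem{QZF} H.-H. Qin, S.-S. Zhao, and S.-M. Fei, Unconditional robustness of multipartite entanglement of superposition, arXiv:2504.11957.
\bibitem{Naslund} E. Naslund, The partition rank of a tensor and $k$-right corners in $\mathbb F_q^n$, J. Combin. Theory Ser. A \textbf{174}, 105190 (2020).
\bibitem{Tao} T. Tao, A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt capset bound, blog post (2016).
\bibitem{DSKG} S. Denker, I. Septembre, R. Krebs, and O. G\"uhne, Quantifying the dimensionality of multiparticle entanglement via partition rank, arXiv:2608.23399.
\bibitem{Restricted} Sharp two-cut trade-offs and three-cut separations for restricted partition rank, arXiv:2612.31998.
\bibitem{GGM} A. Sen(De) and U. Sen, Channel capacities versus entanglement measures in multiparty quantum states, Phys. Rev. A \textbf{81}, 012308 (2010).
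\bibitem{EY} C. Eckart and G. Young, The approximation of one matrix by another of lower rank, Psychometrika \textbf{1}, 211 (1936).
\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, Random matrices and $K$-theory for exact $C^*$-algebras, Doc. Math. \textbf{4}, 341 (1999).
\bibitem{Buchholz} A. Buchholz, Operator Khintchine inequality in non-commutative probability, Math. Ann. \textbf{319}, 1 (2001).
\bibitem{Stechkin} S. B. Stechkin, On absolute convergence of orthogonal series, Dokl. Akad. Nauk SSSR \textbf{102}, 37 (1955).
\bibitem{BP} K. M. Ball and M. Prodromou, A sharp combinatorial version of Vaaler's theorem, Bull. London Math. Soc. \textbf{41}, 853 (2009).
\bibitem{CT} G. Cobucci and A. Tavakoli, Detecting the dimensionality of genuine multiparticle entanglement, Sci. Adv. \textbf{10}, eadq4467 (2024).
\bibitem{Chefles} A. Chefles, Condition for unambiguous state discrimination using local operations and classical communication, Phys. Rev. A \textbf{69}, 050307 (2004).
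\end{thebibliography}
\end{document}
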